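\documentclass[11pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}

\newcommand{\Polytime}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\coUP}{\mathrm{coUP}}
\newcommand{\Arrival}{\mbox{\rm ARRIVAL}}
\newcommand{\Run}{\mbox{\sc Run}}
\newcommand{\Vote}{\mbox{\sc Vote}}

\title{$\Arrival$: A proof by counting tickets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A train moves through a network in which every switch sends it
  alternately one way and the other. Will it ever get to a given
  destination? The trip can be exponentially long, or infinite. Still,
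  Dohrau, G\"artner, Kohler, Matou\v{s}ek and Welzl showed that both
  answers have short certificates: the problem is in $\NP\cap\coNP$.

  In this note, we give a simpler proof. We charge one ticket per move
  and supply only finitely many tickets, so that the train gets
  stranded somewhere. A certificate names the place, and a double
  count shows that it cannot name a wrong one. This handles both
  answers at once. With one more page, the same count also gives an
  elementary proof of the recent result of Fan and Kim that the
  problem is in $\Polytime$.
\end{abstract}

\section{Introduction}
A \emph{switch graph} $G$ consists of a set $V$ of $n$ vertices and
two maps $s_0,s_1:V\rightarrow V$. We call $s_0(v)$ the \emph{even}
and $s_1(v)$ the \emph{odd} successor of $v$; they may be equal to
each other, or to $v$. A train starts at an origin $o\in V$ and moves
as follows until it meets a destination $d\in V$. The bit $p[v]$ is
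the position of the switch at $v$.\medskip

\begin{algorithmic}
\Procedure{Run}{$G,o,d$}
\State{$p := (0,\ldots,0)$; \ $v := o$}
\While{$v\neq d$}
\State{$w := s_{p[v]}(v)$; \ $p[v] := 1-p[v]$; \ $v := w$}
\EndWhile
\EndProcedure
\end{algorithmic}

\begin{definition}
  Problem $\Arrival$ has input $(G,o,d)$, and the answer is Yes if and
  only if $\Run(G,o,d)$ terminates.
\end{definition}

Dohrau et al.~\cite{DGKMW} introduced this problem and placed it in
$\NP\cap\coNP$. For $\NP$, they bound the length of a terminating run
by counting states, and they use a \emph{switching flow} as the
certificate. Its soundness is proved by letting the train collect
pebbles while two invariants are maintained; this is a case of the
least action principle for abelian networks~\cite{BL}. For $\coNP$,
they bound the number of traversals of an edge by induction on its
distance to $d$. They deduce that an infinite run enters a \emph{dead
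  end}, a vertex with no path to $d$, and then rewire the dead ends to
get an instance with the opposite answer. Later treatments build on
the same dead-end reduction and pebble lemma. They establish
membership in $\UP\cap\coUP$~\cite{CLS}, a subexponential
algorithm~\cite{GHH}, and a reduction to finding the fixed point of an
$\ell_1$-contraction~\cite{Has}.

Very recently, Fan and Kim~\cite{FK} proved that $\Arrival$ is in
$\Polytime$, and Chen and Daskalakis~\cite{CD} gave a polynomial-time
algorithm for general $\ell_1$-contractions. As routes to
$\NP\cap\coNP$, both are longer than the original one. The first
computes and rounds a discounted fractional flow by solving a sequence
of linear systems, and the second uses linear programming and
exponential weights.

Section~\ref{sec:cert} contains our whole proof that $\Arrival$ is in
$\NP\cap\coNP$. From~\cite{DGKMW} we keep the count of states and the
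idea of a flow as certificate. The pebble argument is replaced by
counting one set in two ways. The separate $\coNP$ argument
disappears: there are no distances, no dead ends and no second
instance. Section~\ref{sec:p}, which is not needed for this result,
derives membership in $\Polytime$ from the same lemma.

Some further ingredients have a history. Describing a walk by a stack
of instructions at each vertex goes back to Diaconis and
Fulton~\cite{DF}; for permuting such stacks see~\cite{FL}, and for
removing whole cycles from them see~\cite{Wil,ACD}. The closest
relative of our Lemma~\ref{lem:count} is due to Fan and
Kim~\cite[proof of Lemma~3.1]{FK}, who show by contraction that two
discounted flows coincide if they are comparable at every vertex.
Theirs is also the strategy of Section~\ref{sec:p}: simplify the
switching rules, and refine them where the simplified solution ends.
They simplify by averaging. We do it by sorting, so that everything
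stays integral.

\section{$\Arrival$ is in $\NP\cap\coNP$}\label{sec:cert}
We first make every run finite. Each vertex $v\neq d$ gets $2^n$
\emph{tickets}, numbered $0,\ldots,2^n-1$, where ticket $i$ is good
for one move from $v$ to $s_{i\bmod 2}(v)$. The destination gets no
tickets. A \emph{ticket run} starts at $o$ and spends one ticket per
move, until it is \emph{stranded} at a vertex with no tickets left.
The \emph{true run} is the ticket run that always takes the unused
ticket of smallest number. Let $z$ be the vertex at which it is
stranded.

\begin{observation}\label{obs:z}
  $\Run(G,o,d)$ terminates if and only if $z=d$.
\end{observation}

\begin{proof}
  While it lasts, the true run makes the same moves as $\Run(G,o,d)$,
  so $z=d$ implies termination. If $z\neq d$, the train has been at
  $z$ exactly $2^n+1$ times without meeting $d$. At two of these
  times, the vector $p$ was the same, so $\Run(G,o,d)$ repeats the
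  moves between them forever.
\end{proof}

For either answer, it thus suffices to certify which vertex $z$ is.
Given a set $A$ of tickets, let $A^+(v)$ consist of those that lead
out of $v$, and $A^-(v)$ of those that lead into $v$. We write $[v=o]$
for $1$ if $v=o$, and for $0$ otherwise.

\begin{definition}\label{def:flow}
  A set $A$ of tickets is a \emph{flow stranded at} $a\in V$ if it
  contains all tickets leading out of $a$, and
  \begin{equation}\label{eq:flow}
    |A^+(v)| = |A^-(v)| + [v=o] \quad\mbox{for all } v\neq a.
  \end{equation}
\end{definition}

The tickets spent by a ticket run that is stranded at $a$ form such a
flow, since each visit to a vertex $v\neq a$ is followed by a
departure. There are other flows as well. For instance, if $s_0(o)=d$
and $s_1(o)=o\neq d$, then tickets $0$ and $1$ of $o$ form a flow
stranded at $d$, although the true run spends only ticket $0$. Here is
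the reason why such flows do no harm.

\begin{lemma}\label{lem:count}
  Let $A$ and $B$ be flows stranded at $a$ and $b$, respectively. If
  for every vertex $v$, one of the sets $A^+(v)$, $B^+(v)$ contains
  the other, then $a=b$.
\end{lemma}

\begin{proof}
  Suppose that $a\neq b$, and let $C=A\cap B$. For every $v$, we have
  $C^+(v)=X^+(v)$ for some $X\in\{A,B\}$. At $v=a$ we can take $X=B$,
  since $A$ contains all tickets out of $a$; likewise, at $v=b$ we can
  take $X=A$. Then $X$ always satisfies \eqref{eq:flow} at $v$, and so
  \[
    |C^+(v)| = |X^+(v)| = |X^-(v)| + [v=o] \geq |C^-(v)| + [v=o].
  \]
  Summing over all $v$ gives $|C|\geq |C|+1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
  Problem $\Arrival$ is in $\NP\cap\coNP$.
\end{theorem}

\begin{proof}
  A certificate consists of a vertex $a$ and integers
  $0\leq x_v\leq 2^n$, $v\in V$, written in binary, with $x_d=0$. It
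  is \emph{valid} if the first $x_v$ tickets of all vertices $v$
  together form a flow stranded at $a$. This can be checked in
  polynomial time, as it says that $a=d$ or $x_a=2^n$, and that
  \[
    x_v = \sum_{u:\,s_0(u)=v}\lceil x_u/2\rceil
        + \sum_{u:\,s_1(u)=v}\lfloor x_u/2\rfloor + [v=o]
    \quad\mbox{for all } v\neq a.
  \]
  The true run provides a valid certificate with $a=z$. Of two initial
  segments of the tickets at a vertex, one contains the other, so by
  Lemma~\ref{lem:count}, \emph{every} valid certificate has $a=z$. By
  Observation~\ref{obs:z}, the Yes-instances are therefore exactly
  those having a valid certificate with $a=d$, and the No-instances
  exactly those having one with $a\neq d$.
\end{proof}

\section{$\Arrival$ is in $\Polytime$}\label{sec:p}
Lemma~\ref{lem:count} does not require that tickets are spent in their
true order. We use this freedom to find $z$ with the help of ticket
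runs that are easy to simulate.

\begin{definition}
  Let the tickets of each vertex be partitioned into \emph{blocks} of
  consecutive numbers. The \emph{sorted run} is the ticket run that
  goes through the blocks of each vertex in increasing order, but
  within a block spends first the even tickets and then the odd ones,
  each in increasing order. A block is \emph{open} in a ticket run if
  some but not all of its tickets have been spent when the run ends.
\end{definition}

At every vertex, the true run as well as the sorted run spends some
initial blocks completely, followed by a part of at most one open
block.

\begin{lemma}\label{lem:open}
  If the sorted run is not stranded at $z$, then some block is open in
  both the sorted run and the true run.
\end{lemma}

\begin{proof}
  Suppose that no block is open in both, and fix a vertex $v$. If one
  run completes more blocks at $v$ than the other, it spends all
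  tickets of $v$ that the other one spends. If they complete equally
  many, then at most one of them enters a further block. In either
  case, one of the two sets of tickets spent at $v$ contains the
  other. By Lemma~\ref{lem:count}, both runs are stranded at the same
  vertex.
\end{proof}

\begin{lemma}\label{lem:simulate}
  Given the endpoints of $m\geq 1$ blocks that partition the tickets,
  we can find the last vertex and the open blocks of the sorted run
  with $O(nm)$ arithmetic operations on integers of $O(n)$ bits.
\end{lemma}

\begin{proof}
  Call the even tickets of a block a \emph{batch}, and likewise the
  odd ones. There are at most $2m$ nonempty batches, each vertex uses
  up its batches one after another, and all tickets of a batch lead to
  the same vertex. We store the number of unused tickets of each batch
  and simulate the run move by move, with one shortcut.

  Suppose that $n$ consecutive moves have not used up any batch. Then
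  the train has repeated a vertex, and no vertex has changed the
  successor to which it sends the train. Hence the train is on a
  simple cycle formed by the current batches of its vertices. Let $k$
  be the smallest number of unused tickets in these batches. The train
  will now make $k$ full laps, which we perform at once by subtracting
  $k$ from each of their counters. This uses up a batch.

  Thus, after every $O(n)$ operations, a batch is used up or the run
  ends. The final counters show which blocks are open.
\end{proof}

We do not know which of the open blocks is the one promised by
Lemma~\ref{lem:open}, so we halve all of them. All block sizes will be
powers of two, and an open block has at least two tickets, so this is
possible.\medskip

\begin{algorithmic}
\Procedure{Vote}{$G,o,d$}
\State{at each vertex $v\neq d$, put all $2^n$ tickets into one block}
\For{$2n^2$ rounds}
\State{simulate the sorted run, and give one vote to the vertex at which it is stranded}
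\State{split each block that is open in this run into its lower and its upper half}
\EndFor
\State{\Return the vertex with the most votes}
\EndProcedure
\end{algorithmic}

\begin{theorem}[Fan and Kim~\cite{FK}]\label{thm:p}
  Problem $\Arrival$ is in $\Polytime$.
\end{theorem}

\begin{proof}
  At each vertex, mark the first ticket that the true run leaves
  unused, if there is one. There are fewer than $n$ marked tickets,
  and every block that is open in the true run contains one. By
  Lemma~\ref{lem:open}, each round that does not vote for $z$ halves a
  block containing a marked ticket. But the block containing a given
  ticket starts with size $2^n$ and can be halved at most $n$ times.
  So fewer than $n^2$ of the $2n^2$ votes go to other vertices, and
  $\Vote(G,o,d)$ returns $z$. By Observation~\ref{obs:z}, this decides
  the instance.

  Each round adds at most one block per vertex, so there are never
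  more than $O(n^3)$ blocks. By Lemma~\ref{lem:simulate}, all rounds
  together take $O(n^6)$ arithmetic operations on integers of $O(n)$
  bits.
\end{proof}

\section{Conclusion}
With finitely many tickets, arriving and running forever become
outcomes of the same kind: the train is stranded, either at $d$ or
elsewhere. This is why one certificate and one counting argument are
enough for both $\NP$ and $\coNP$.

We have not tried to optimize procedure $\Vote$. The algorithm of Fan
and Kim needs only $O(n^5)$ arithmetic operations, although on
rational numbers, and they also recover the state of the run at any
given time. It would be interesting to know whether sorted runs can
lead to a faster algorithm, for example by reusing the simulation of
one round in the next.

\end{document}
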